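\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\newcommand{\rk}[1]{\langle #1\rangle}

\title{Top trading cycles from a single bilateral axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ekici and Yenmez characterize top trading cycles (TTC) among deterministic rules by strategy-proofness, top rationality, and two axioms on pairs of agents. We show that with five or more agents, one of the two axioms on pairs can be dropped, the other can be weakened, and the rule can be allowed to randomize. The remaining condition on pairs says that if one agent ranks another's endowment first, and the latter ranks the former's endowment second, then at least one of them receives her first choice. The three resulting axioms are independent, and the bound of five is sharp. With two, three, and four agents, exactly 2, 4, and 13 deterministic rules satisfy them, and we describe all of these rules.
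\end{abstract}

\section{Introduction}\label{sec:intro}

In the object reallocation problem of \citet{SS}, each agent owns an indivisible object and ranks all objects. The top trading cycles rule (TTC) selects the unique core allocation, so it honors the claims of coalitions of every size. A recent line of work asks how few of these claims a strategy-proof rule must honor before it is forced to honor all of them.

\citet{EYa} prove that TTC is the only deterministic rule satisfying strategy-proofness (SP) and three further axioms. Top rationality (TR) lets an agent keep her endowment if she ranks it first. Top-top rationality (TTR) makes two agents trade if each ranks the other's endowment first. Top2-top rationality (T2TR) concerns an agent $j$ who ranks $i$'s endowment first while $i$ ranks $j$'s endowment second: unless $i$ receives her first choice, the two must trade. In later work, \citet{EYc} characterize TTC by SP, individual rationality, and first-choice pair rationality (FPR). At a given profile, FPR neither implies nor follows from the conjunction of TTR and T2TR.

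We strengthen both characterizations. In the situation covered by T2TR, we ask only that at least one of the two agents receive her first choice. We call this \emph{either-top rationality} (ETR). It is weaker than T2TR and weaker than FPR. Our main result is that, with at least five agents, TTC is the only rule satisfying SP, TR, and ETR, even when rules may select lotteries (Theorem~\ref{thm:main}). With fewer agents, the same conclusion holds once TTR is added.

The main difficulty is to dispense with TTR. None of our rationality axioms says that two agents who want each other's objects most should trade, and in a small market they need not. \citet{EYa} show that TTR is independent of their other axioms by an example with two agents. We show that it stays independent with three and with four agents, and that it is redundant from five on. We also determine everything that can happen below the threshold for deterministic rules. The number of such rules satisfying SP, TR, and ETR is as follows (Theorems~\ref{thm:main} and~\ref{thm:small}):
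\[
\begin{array}{l|cccc}
\text{number of agents} & 2 & 3 & 4 & \geq 5\\ \hline
\text{number of rules} & 2 & 4 & 13 & 1
\end{array}
\]
No further axiom can be removed: in every market with at least three agents, each of SP, TR, and ETR is indispensable, even in the presence of TTR.

Our proof also sharpens the known obstacle to short exchange cycles. With at least three agents, SP and T2TR alone are incompatible with any binding cap on cycle size (Corollary~\ref{cor:cap}).

Sections~\ref{sec:model} and~\ref{sec:ttc} set out the model and TTC. Section~\ref{sec:axioms} compares the axioms, and Section~\ref{sec:main} states the results. Sections~\ref{sec:proof} and~\ref{sec:small} contain the proofs. Section~\ref{sec:lit} reviews related work, and the Appendix shows that the axioms are independent.

\section{Model}\label{sec:model}

There are $n\geq2$ agents, $N=\{1,\dots,n\}$, and $n$ objects, $O=\{o_1,\dots,o_n\}$. Object $o_i$ is the \textbf{endowment} of agent $i$, and $\omega(X)=\{o_i:i\in X\}$ for $X\subseteq N$. Agent $i$ reports a strict ranking $P_i$ of $O$, with weak part $R_i$. Every ranking is admissible. A \textbf{profile} is a list $P=(P_i)_{i\in N}$.

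Agent $i$ \textbf{points to} agent $j$ if she ranks $o_j$ first. We write $\rk{x,y}$ for a ranking that begins with $x$ and then $y$, and similarly for longer lists. The unlisted part is arbitrary. When we say that an agent \emph{switches} to some report, all other reports are held fixed.

An \textbf{allocation} is a bijection $\mu:N\to O$. A \textbf{rule} $\phi$ assigns to each profile a lottery over allocations. It is \textbf{deterministic} if all these lotteries are degenerate. An allocation is \textbf{possible} at $P$ if $\phi(P)$ gives it positive probability. Something \textbf{may} happen at $P$ if it happens in some possible allocation, and it \textbf{surely} happens if it happens in all of them. For a deterministic rule, the two words can be ignored.

We use the standard incentive condition for lotteries \citep{Gibbard,BM}. A rule is \textbf{strategy-proof (SP)} if, for every profile $P$, agent $i$, and object $x$, no switch by $i$ raises the probability that she receives an object in $\{y:y\,R_i\,x\}$. For deterministic rules, this is the usual definition. We apply it in the following form.

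\begin{itemize}
\item[($\star$)] Fix the reports of all agents but $i$. If some report gives $i$ an object in $U\subseteq O$ with probability $p$, then every report that ranks $U$ above $O\setminus U$ gives her an object in $U$ with probability at least $p$.
\end{itemize}
In particular, two reports with the same first choice yield that object with the same probability.

\section{Top trading cycles}\label{sec:ttc}

A \textbf{cycle} of size $s\geq1$ is a cyclically ordered list $(i_1,\dots,i_s)$ of distinct agents. An allocation \textbf{executes} it if each member receives the endowment of the next. It is an \textbf{all-tops cycle} at $P$ if each member points to the next.

\textbf{TTC} proceeds in steps. In each step, we restrict the rankings of the remaining agents to the remaining objects, execute the all-tops cycles of this restricted profile, and remove their members and objects. Each step removes at least one agent, so the procedure ends with an allocation. We regard TTC as a deterministic rule. It satisfies SP \citep{Roth}. Its outcome is the unique core allocation, that is, the only allocation at which no coalition can redistribute its own endowments so that no member loses and some member gains \citep{SS,RP}.

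\section{Rationality axioms}\label{sec:axioms}

We first recall the axioms of \citet{EYa} and, in part (d), of \citet{EYc}.

\begin{definition}
At a profile $P$, an allocation $\mu$ satisfies:
\begin{enumerate}
\item[(a)] \textbf{individual rationality (IR)} if $\mu(i)\,R_i\,o_i$ for all $i$;
\item[(b)] \textbf{top rationality (TR)} if $\mu(i)=o_i$ whenever $i$ points to herself;
\item[(c)] \textbf{pair rationality (PR)} if no distinct $i,j$ have $o_i\,P_j\,\mu(j)$ and $o_j\,R_i\,\mu(i)$;
\item[(d)] \textbf{first-choice pair rationality (FPR)} if there is no pair as in (c) in which $j$ points to $i$;
\item[(e)] \textbf{top-top rationality (TTR)} if it executes every all-tops cycle of size two;
\item[(f)] \textbf{top2-top rationality (T2TR)} if, whenever $j$ points to $i\neq j$ and $i$ ranks $o_j$ second, either $i$ receives her first choice or $\mu$ executes $(i,j)$.
\end{enumerate}
\end{definition}

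\begin{definition}[ETR]
At a profile $P$, an allocation satisfies \textbf{either-top rationality (ETR)} if, whenever $j$ points to $i\neq j$ and $i$ ranks $o_j$ second, at least one of $i$ and $j$ receives her first choice.
\end{definition}

A rule satisfies one of these axioms if, at every profile, every possible allocation does.

IR implies TR, and PR implies FPR and T2TR. FPR implies TTR. Each of FPR and T2TR implies ETR: if neither $i$ nor $j$ receives her first choice, then $(i,j)$ is not executed, and $o_i\,P_j\,\mu(j)$ and $o_j\,R_i\,\mu(i)$. Core allocations satisfy IR and PR, so TTC satisfies all seven axioms.

\begin{example}[ETR is strictly weaker]
If there are two agents and they point to each other, the endowment allocation satisfies IR and ETR but violates TTR and FPR. With four agents, let
\[
P_1=\rk{o_3,o_2,o_4,o_1},\quad P_2=\rk{o_1,o_2},\quad P_3=\rk{o_3,o_2},\quad P_4=\rk{o_2,o_4}.
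\]
Only $(i,j)=(1,2)$ meets the premise of ETR. The allocation that executes $(1,4,2)$ and $(3)$ satisfies IR and ETR but violates T2TR.
\end{example}

Under SP and TR, the gap between ETR and T2TR closes. For deterministic rules, part (a) of the next proposition is Proposition~2 of \citet{EYa}.

\begin{proposition}\label{prop:basic}
Let $\phi$ satisfy SP.
\begin{enumerate}
\item[(a)] If $\phi$ satisfies TR, then it satisfies IR.
\item[(b)] If $\phi$ satisfies TR and ETR, then it satisfies T2TR.
\item[(c)] If $\phi$ satisfies T2TR, $j$ points to $i\neq j$, and $o_j$ is one of $i$'s top two objects, then $i$ surely receives one of her top two objects.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By pointing to herself, agent $i$ surely receives $o_i$. Apply ($\star$) with $U=\{y:y\,R_i\,o_i\}$.

(b) Let $j$ point to $i\neq j$ at $P$, and let $P_i=\rk{x,o_j}$. If $x=o_i$, then $i$ surely receives $x$ by TR. Otherwise, let $i$ switch to $\rk{x,o_j,o_i}$. By ETR, in every possible allocation either $i$ receives $x$ or $j$ receives $o_i$. By IR, agent $i$ therefore surely receives $x$ or $o_j$. By ($\star$), the same holds at $P$. So in any possible allocation at $P$ in which $i$ misses $x$, she receives $o_j$, and ETR gives $o_i$ to $j$.

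(c) If $o_j$ is ranked second, this is immediate from T2TR. The case in which it is ranked first then follows from ($\star$).
\end{proof}

\section{Main result}\label{sec:main}

\begin{theorem}\label{thm:main}
If $n\geq5$, TTC is the unique rule, deterministic or not, that satisfies SP, TR, and ETR. If $n\leq4$, it is the unique rule that satisfies these three axioms and TTR.
\end{theorem}

The next theorem shows that five is the exact threshold and identifies the exceptions.

\begin{theorem}\label{thm:small}
For $n=2$, $3$, and $4$, the deterministic rules satisfying SP, TR, and ETR are exactly the rules $\phi^G$ and $\psi^G$ defined in Section~\ref{sec:small}. There are $2$, $4$, and $13$ of them, respectively.
\end{theorem}

By Proposition~\ref{prop:basic}(b), both theorems remain true with T2TR in place of ETR. Together with the Appendix, they settle which of the four axioms of \citet{EYa} are needed in each market with $n\geq3$. All four are needed if $n\in\{3,4\}$, and exactly SP, TR, and T2TR are needed if $n\geq5$.

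The implications in Section~\ref{sec:axioms} show that the earlier characterizations are special cases of Theorem~\ref{thm:main}, and that they extend to lotteries.

\begin{corollary}
For every $n$, TTC is the unique rule, deterministic or not, that satisfies SP, TR, and any one of the following: PR; FPR; the conjunction of TTR and T2TR.
\end{corollary}

Call a rule \textbf{$s$-way} if no possible allocation ever executes a cycle of size greater than $s$. Corollary~2 of \citet{EYa} rules out deterministic $s$-way rules satisfying SP, TR, TTR, and T2TR when $s<n$. Two of these axioms suffice.

\begin{corollary}\label{cor:cap}
If $n\geq3$ and $1\leq s<n$, no $s$-way rule satisfies SP and T2TR.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:long} below at a profile with an all-tops cycle of size $n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Lemma~\ref{lem:local} reduces the theorem to showing that all-tops cycles are executed. Cycles of size one are covered by TR, and Lemma~\ref{lem:long} covers sizes three and above. Lemmas~\ref{lem:obstruct} and~\ref{lem:five} deal with size two and form the heart of the proof.

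For deterministic rules, the first lemma is the known characterization of TTC by SP and local unanimity; see \citet[Section~1.1]{EYc} for that result and its source. Our proof follows the idea of Elevator Lemma~1 in \citet{EYa}.

\begin{lemma}\label{lem:local}
If an SP rule surely executes every all-tops cycle at every profile, then it is TTC.
\end{lemma}

\begin{proof}
The rule satisfies TR, and hence IR. Fix $P$. Let $x_i$ be the TTC assignment of agent $i$ at $P$, and let $N_t$ be the set of agents removed in the first $t$ steps, with $N_0=\emptyset$. We show by induction on $t$ that, at every profile agreeing with $P$ on $N_t$, each $i\in N_t$ surely receives $x_i$.

Take such a profile and a cycle $C$ executed in step $t$. We will change only the reports of members of $C$. By the induction hypothesis, they never receive an object in $\omega(N_{t-1})$. This set contains every object that a member $i$ ranks above $x_i$ under $P_i$. If $C=(i)$, then IR gives $x_i=o_i$ to agent $i$.

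Let $C$ have size at least two, and suppose that a member $i$ may miss $x_i$. She then may receive a worse object, so by ($\star$) no report surely gives her $x_i$. Let her switch to $\rk{x_i,o_i}$. By IR, she now may receive $o_i$, so her predecessor $h$ in $C$ may miss $x_h=o_i$. Repeat the argument for $h$, and continue backward until every member has switched once. At the resulting profile $C$ is an all-tops cycle, and the last agent to switch may keep her endowment. This is a contradiction.
\end{proof}

The next proof adapts the trigger argument of \citet{EYa}. We start it from an arbitrary profile and obtain its base case from T2TR, so that neither TR nor TTR is used.

\begin{lemma}\label{lem:long}
A rule satisfying SP and T2TR surely executes every all-tops cycle of size at least three.
\end{lemma}

\begin{proof}
We use induction on the size $s\geq3$. Label the cycle $(1,\dots,s)$ and read indices modulo $s$. We first note:
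\begin{quote}
If $(1,\dots,s)$ is an all-tops cycle and a member $i$ reports $\rk{o_{i+1},o_{i+2}}$, then she surely receives $o_{i+1}$ or $o_{i+2}$.
\end{quote}
For $s=3$ this follows from T2TR, because $i+2$ points to $i$. For $s\geq4$, by pointing to $i+2$ agent $i$ would form an all-tops cycle of size $s-1\geq3$ and surely receive $o_{i+2}$. The claim then follows from ($\star$).

Suppose that some member, say agent 1, may miss her first choice. For $i=1,\dots,s$ in turn, let $i$ switch to $\rk{o_{i+1},o_{i+2}}$. If $i$ may miss her first choice before her switch, the same is true after it. She then may receive $o_{i+2}$, so $i+1$ may miss her first choice. After all $s$ switches, therefore, agent 1 may miss $o_2$. She then receives $o_3$, so agent 2 may miss $o_3$.

Now let agent 2 switch to $\rk{o_3,o_1}$. She still may miss $o_3$. When she does, T2TR executes $(1,2)$, and agent $s$ receives neither $o_1$ nor $o_2$. This contradicts the claim above.
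\end{proof}

We turn to cycles of size two. Fix a rule and two agents, labeled 1 and 2, and call the other agents \textbf{outsiders}. A list $Q$ of the outsiders' reports is \textbf{obstructive} if there are reports $P_1,P_2$, with 1 and 2 pointing to each other, such that $(1,2)$ may fail to be executed at $(P_1,P_2,Q)$. The next lemma shows that a single obstructive list generates many others.

\begin{lemma}\label{lem:obstruct}
Let $n\geq2$, let $\phi$ satisfy SP, TR, and T2TR, and let $Q$ be obstructive.
\begin{enumerate}
\item[(a)] For every $x\neq o_2$ and all reports $P_1=\rk{o_2,x}$ and $P_2=\rk{o_1,o_2}$, agent 1 may receive $x$ at $(P_1,P_2,Q)$. The same holds with 1 and 2 interchanged.
\item[(b)] If an outsider points to 1 or 2, the list stays obstructive when she switches to any report that points to 1 or 2.
\item[(c)] If distinct outsiders $k$ and $\ell$ each point to 1 or 2, the list stays obstructive when $k$ switches to any report that points to $\ell$.
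\item[(d)] Every list in which each outsider points to 1 or 2 is obstructive.
\end{enumerate}
\end{lemma}

\begin{proof}
The rule satisfies IR by Proposition~\ref{prop:basic}(a).

(a) Let $\{i,j\}=\{1,2\}$. Suppose that the two agents point to each other and that $i$ may miss $o_j$. If $i$ switches to any report $\rk{o_j,o_i}$, she still may miss $o_j$. By IR she then keeps $o_i$, so $j$ may miss $o_i$. Applying this once or twice, we reach a profile at which agent 2 reports $P_2$ and agent 1 points to 2 and may miss $o_2$. After switching to $P_1$, agent 1 still may miss $o_2$. By Proposition~\ref{prop:basic}(c), she then receives $x$.

In the rest of the proof, to \emph{test} an outsider $k$ means to let agents 1 and 2 report $\rk{o_2,o_k}$ and $\rk{o_1,o_2}$. By (a), if the list is obstructive and we test $k$, then agent 1 may receive $o_k$.

(b) By symmetry, assume that the outsider $k$ points to 1. Test $k$. When agent 1 receives $o_k$, T2TR gives $o_1$ to $k$. By ($\star$), agent $k$ may receive $o_1$ after switching to any report that points to 1, and she may receive $o_1$ or $o_2$ after switching to $\rk{o_2,o_1}$. All these lists are therefore obstructive. Starting from the last one and interchanging 1 and 2, we obtain every report that points to 2.

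(c) By (b), we may assume that $k$ points to 1 and that $\ell$ reports $\rk{o_1,o_\ell}$. Part (b) also lets us restore $\ell$'s original report at the end. Test $k$ throughout.

As in (b), agent $k$ may receive $o_1$. Let her switch to $\rk{o_\ell,o_1,o_k}$. She may now receive $o_\ell$ or $o_1$, and in the former case IR gives $o_1$ to $\ell$. In either case an outsider receives $o_1$, so the new list is obstructive.

Next let $\ell$ switch to $\rk{o_1,o_k}$. The list is obstructive by (b), so agent 1 may receive $o_k$. Since $k$ points to $\ell$, T2TR then gives $o_1$ to $\ell$. By ($\star$), agent $\ell$ may still receive $o_1$ after switching back to $\rk{o_1,o_\ell}$. When she does, agent 2 receives $o_2$ by IR, agent 1 receives $o_k$ by Proposition~\ref{prop:basic}(c), and so $k$ receives $o_\ell$ by IR.

By ($\star$), agent $k$ may receive $o_\ell$ after switching to any report that points to $\ell$. When she does, IR gives $o_1$ to $\ell$. Hence the list is obstructive.

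(d) Choose an obstructive list for which the set $S$ of outsiders $k$ reporting $\rk{o_1,o_k}$ is as large as possible. Suppose that some outsider $m$ is not in $S$, and put $W=S\cup\{1,2\}$. Test $m$. Agent 1 may receive $o_m\notin\omega(W)$, and in such an allocation some agent $p\notin W$ receives an object in $\omega(W)$.

Let $p$ switch to a report that points to 1 and ranks $\omega(W)$ above all other objects. By ($\star$), she may still receive an object in $\omega(W)$. When she does, $(1,2)$ is not executed: otherwise IR would leave every member of $S$ with her endowment, and $W$ would use up $\omega(W)$. So the new list is obstructive. By (b), it stays obstructive when $p$ switches to $\rk{o_1,o_p}$, contrary to the choice of $S$. Thus $S$ contains every outsider, and (b) completes the proof.
\end{proof}

With three outsiders, there are too many obstructive lists.

\begin{lemma}\label{lem:five}
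If $n\geq5$, every rule satisfying SP, TR, and T2TR satisfies TTR.
\end{lemma}

\begin{proof}
Suppose that TTR fails for agents 1 and 2, so that some list is obstructive. Consider the following three profiles, in which all agents beyond 5 have fixed reports pointing to 1.
\[
\begin{array}{c|ccccc}
 & 1 & 2 & 3 & 4 & 5\\ \hline
P   & \rk{o_2,o_3} & \rk{o_1,o_4} & \rk{o_2,o_5} & \rk{o_1,o_5} & \rk{o_3,o_4}\\
P'  & \rk{o_2,o_3} & \rk{o_1,o_4} & \rk{o_2,o_5} & \rk{o_5,o_4} & \rk{o_3,o_4}\\
P'' & \rk{o_2,o_1} & \rk{o_1,o_4} & \rk{o_2,o_5} & \rk{o_5,o_4} & \rk{o_3,o_4}
\end{array}
\]
The outsiders' list at $P''$ is obstructive. Indeed, the list obtained from it by making agents 4 and 5 point to 1 is obstructive by Lemma~\ref{lem:obstruct}(d). Now apply Lemma~\ref{lem:obstruct}(c) with $(k,\ell)=(4,5)$ and then with $(k,\ell)=(5,3)$. By Lemma~\ref{lem:obstruct}(a), agent 2 may therefore receive $o_4$ at $P''$. We show that she cannot.

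\emph{Profile $P$.} Let agent 1 switch to $\rk{o_2,o_4}$. If she missed $o_2$, T2TR would execute $(1,4)$. Agent 2 would then receive neither $o_1$ nor $o_4$, contrary to Proposition~\ref{prop:basic}(c). So agent 1 surely receives $o_2$, and by ($\star$) she does so at $P$ as well. The symmetric argument, with agent 2 switching from $P$ to $\rk{o_1,o_3}$, shows that agent 2 surely receives $o_1$ at $P$. Thus agent 3 misses her first choice, and T2TR executes $(3,5)$. Agent 4 surely receives neither $o_1$ nor $o_5$.

\emph{Profile $P'$.} By ($\star$), agent 4 cannot receive $o_5$. She points to 5, who ranks $o_4$ second, so T2TR surely gives $o_3$ to agent 5. By Proposition~\ref{prop:basic}(c), agent 1 then surely receives $o_2$.

\emph{Profile $P''$.} By ($\star$), agent 1 still surely receives $o_2$. So agent 3 misses her first choice, and T2TR executes $(3,5)$. By IR, agent 4 surely keeps $o_4$, which is the desired contradiction.
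\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
TTC satisfies the axioms. Conversely, a rule that satisfies them satisfies T2TR by Proposition~\ref{prop:basic}(b). It satisfies TTR by Lemma~\ref{lem:five} if $n\geq5$, and by assumption if $n\leq4$. By TR, TTR, and Lemma~\ref{lem:long}, it surely executes every all-tops cycle. By Lemma~\ref{lem:local}, it is TTC.
\end{proof}

\section{Proof of Theorem~\ref{thm:small}}\label{sec:small}

In this section $n\leq4$ and all rules are deterministic. By Proposition~\ref{prop:basic}(b), we can work with T2TR in place of ETR. The rules in the theorem are built from two allocations.

\medskip
\noindent\textbf{The diverted allocation.}
A profile is \textbf{centered} on the pair $\{1,2\}$ if $(1,2)$ is its only all-tops cycle. At such a profile, let $r(i)\in\{1,2\}$ be the first of agents 1 and 2 reached by following pointers from $i$, with $r(1)=1$ and $r(2)=2$. Let $o_a$ and $o_b$ be the second choices of agents 1 and 2, respectively. Agent 1 is \textbf{diverted} if $r(b)=2$, and agent 2 is diverted if $r(a)=1$. Redirect the pointer of each diverted agent to the owner of her second choice, and execute the cycles of the resulting graph. These are:
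\[
\begin{array}{c|c|l}
(r(a),r(b)) & \text{diverted} & \text{cycles executed}\\ \hline
(1,2) & \text{both} & 1\to a\to\cdots\to1\ \text{ and }\ 2\to b\to\cdots\to2\\
(2,2) & \text{agent 1} & 1\to a\to\cdots\to2\to1\\
(1,1) & \text{agent 2} & 2\to b\to\cdots\to1\to2\\
(2,1) & \text{neither} & 1\to2\to1
\end{array}
\]
Agents 1 and 2 always lie on these cycles. If $(a,b)=(1,2)$, both keep their endowments, and we give the outsiders their TTC assignments. Otherwise, outsiders who are not on these cycles keep their endowments. The definition for other pairs is obtained by relabeling.

\medskip
\noindent\textbf{The tree allocation.}
This definition applies for any $n$, at any profile $P$ at which the agents' first choices are distinct. Let $g_P(i)\neq i$ be the agent whose first choice is $i$'s second choice. If the map $g_P$ has exactly one cycle, the agents on that cycle receive their second choices and all others receive their first choices. Otherwise, everyone receives her first choice. This is feasible, because the agents on a cycle of $g_P$ merely permute their first choices. Observe that:
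\begin{itemize}
\item[($\dagger$)] Agent $i$ receives her second choice if and only if every other agent reaches $i$ by iterating $g_P$. This condition does not depend on $g_P(i)$.
\end{itemize}

\noindent\textbf{The rules.}
Let $G$ be a possibly empty set of disjoint pairs of agents. The rule $\phi^G$ selects the diverted allocation at profiles centered on a pair in $G$, and the TTC allocation elsewhere. If $n=4$ and $G$ consists of two pairs, let $D_G$ be the set of profiles at which both pairs are all-tops cycles. The rule $\psi^G$ selects the tree allocation on $D_G$ and agrees with $\phi^G$ elsewhere.

Each of these rules violates TTR exactly for the pairs in $G$. Moreover $\psi^G\neq\phi^G$, since every map without fixed points arises as $g_P$ for some $P\in D_G$. The rules are therefore distinct. Their number is $2$ for $n=2$, $1+3=4$ for $n=3$, and $1+6+3+3=13$ for $n=4$.

\begin{lemma}\label{lem:exist}
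The rules $\phi^G$ and $\psi^G$ satisfy SP, TR, and T2TR.
\end{lemma}

\begin{proof}
TR holds because no agent points to herself at a profile where the rules depart from TTC. The case $G=\emptyset$ is TTC itself. We next treat $G=\{\{1,2\}\}$. When checking SP for an agent, we fix the other reports and assume that some report of hers produces a centered profile, since otherwise she faces TTC.

\medskip
\noindent\textbf{SP for agents 1 and 2.}
Consider agent 1. The pointers of all other agents lead to her. A report that does not point to 2 therefore puts her on an all-tops cycle at a profile that is not centered, and she receives her reported first choice. A report that points to 2 gives her her first choice if $r(b)=1$ and her second choice if $r(b)=2$. The value $r(b)$ does not depend on her report. So either she always receives her best reported object in $O$, or she always receives her best reported object in $O\setminus\{o_2\}$. Agent 2 is symmetric.

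\medskip
\noindent\textbf{SP for an outsider $k$.}
If $(a,b)=(1,2)$, she always receives her TTC assignment. Let $(a,b)\neq(1,2)$. We show that either she always receives her reported first choice or she always keeps her endowment. Any report that produces a profile that is not centered puts her on an all-tops cycle, and so yields her reported first choice. Let $m$ be the other outsider, if there is one. She does not point to herself.

\emph{Case 1: there is no $m$, or $m$ points to $k$.} At a centered profile, the path from each outsider passes through $k$. By symmetry, let $r(k)=1$. Then $r(a)=1$, so agent 2 is diverted. If $b$ is an outsider, the cycle through 2 contains $k$. If $b=2$, then agent 1 is diverted and $a$ is an outsider, so the cycle through 1 contains $k$. Thus $k$ always receives her reported first choice.

\emph{Case 2: $m$ points to 1 or 2.} By symmetry, let $m$ point to 1. The profile is centered unless $k$ points to herself, in which case she keeps her endowment. At a centered profile, $k$ is on an executed cycle exactly when a diverted agent is redirected to her. There are three possibilities for $b$.
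\begin{itemize}
\item If $b=k$, agent 2 is redirected to $k$ unless $r(a)=2$. But $r(a)=2$ forces $a=k$ and $r(b)=2$, and then agent 1 is redirected to $k$. So $k$ is always on an executed cycle.
\item If $b=2$, agent 1 is diverted, and $k$ is on an executed cycle exactly when $a=k$.
\item If $b=m$, agent 1 is not diverted, and $k$ is never on an executed cycle.
\end{itemize}
In each case the answer does not depend on $k$'s report, as required.

\medskip
\noindent\textbf{T2TR.}
At a centered profile, let $j$ point to $i\neq j$, and let $i$ rank $o_j$ second. If $i\in\{1,2\}$, then either she is not diverted and receives her first choice, or she is diverted and $(i,j)$ is executed. If $i$ is an outsider, then $j$ is the other outsider. When $(a,b)=(1,2)$, both receive their TTC assignments, which respect T2TR. Otherwise, $i$ receives her first choice by Case~1.

\medskip
\noindent\textbf{Two pairs.}
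Let $G=\{\{1,2\},\{3,4\}\}$. T2TR holds for $\phi^G$ by the above, and for $\psi^G$ because its premise is never met on $D_G$. For SP it suffices, by symmetry, to consider agent 3. If agents 1 and 2 point to each other, no report of hers produces a profile centered on $\{3,4\}$. If they do not, none produces a profile centered on $\{1,2\}$. Under $\phi^G$ she thus faces a one-pair rule, and SP follows.

The rule $\psi^G$ can differ for her only if agents 1 and 2 point to each other and agent 4 points to 3. If $(a,b)=(1,2)$, then $\{1,2\}$ is a cycle of $g_P$ on $D_G$, so she receives $o_4$ there, just as under $\phi^G$. Otherwise, by Case~1, every report that does not point to 4 yields its first choice. By ($\dagger$), the reports that point to 4 either all yield their first choice or all yield their second. So she cannot gain by misreporting.
\end{proof}

For the converse, we need to understand profiles with two all-tops cycles of size two.

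\begin{lemma}\label{lem:tree}
Let $n=4$, let $\phi$ satisfy SP and T2TR, and let $H$ be a partition of $N$ into two pairs. Either $\phi$ gives everyone her first choice throughout $D_H$, or it selects the tree allocation throughout $D_H$.
\end{lemma}

\begin{proof}
On $D_H$, everyone receives her first or second choice by Proposition~\ref{prop:basic}(c). Call an agent \emph{unserved} in the latter case. If $i$ is unserved at $P$, so is $g_P(i)$, and $g_P$ is injective on the unserved agents. They therefore form a union of cycles of $g_P$.

By ($\star$), an unserved agent $i$ stays unserved under any switch that keeps her first choice. For any $j\neq i$, she can switch so that $j$ becomes her image. Then $j$ is unserved and lies on a cycle with $i$, so $j$ reaches $i$ under $g_P$. By ($\dagger$), if anyone is unserved at $P$, then $g_P$ has exactly one cycle and $\phi(P)$ is the tree allocation.

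Suppose that someone is unserved at some profile in $D_H$. It remains to show that someone is unserved at each $P\in D_H$ for which $g_P$ has exactly one cycle. Choose $v_4$ on that cycle, and list the other agents as $v_1,v_2,v_3$ in weakly decreasing order of their distance to $v_4$ under $g_P$. For $t\leq3$, agent $g_P(v_t)$ comes later in the list than $v_t$.

Start from a profile with an unserved agent. If $v_1$ is not unserved, make her so by a switch of that agent, as above. Then let $v_1$ switch to $P_{v_1}$. Now $g_P(v_1)$ is unserved, so we can make $v_2$ unserved without changing $v_1$'s report. Let $v_2$ switch to $P_{v_2}$, and continue in the same way with $v_3$ and $v_4$. We arrive at $P$ with $v_4$ unserved.
\end{proof}

The last lemma is Elevator Lemma~2 of \citet{EYa}, who credit its idea to \citet{Sethuraman}. We include a short proof. An all-tops cycle is \textbf{elevated} if each member ranks her own endowment second.

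\begin{lemma}\label{lem:elevator}
If two distinct deterministic rules satisfy SP and TR, then at some profile exactly one of them executes some elevated cycle.
\end{lemma}

\begin{proof}
Among the profiles at which the rules differ, choose one that maximizes the number of agents who rank their endowments first or second. Let $i$ be an agent whose two assignments differ, and let $x$ be the better one. By IR, $x\neq o_i$. If $i$ switches to $\rk{x,o_i}$, then by SP she receives $x$ under exactly one rule. By maximality and TR, she must already rank $o_i$ second. So each such agent receives her first choice under one rule and her endowment under the other.

Let $i$ receive her first choice under the first rule and $o_i$ under the second. The agent $h\neq i$ who receives $o_i$ under the first rule also has two different assignments. Hence $o_i$ is her first choice, and she keeps $o_h$ under the second rule. Continuing backward, we find an elevated cycle that only the first rule executes.
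\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
By Lemma~\ref{lem:exist}, the listed rules satisfy the axioms. Conversely, let $\phi$ satisfy SP, TR, and T2TR, and let $G$ be the set of pairs for which it violates TTR at some profile.

The pairs in $G$ are disjoint. Suppose instead that $\{1,2\},\{1,3\}\in G$, and let every agent $k\neq1$ report $\rk{o_1,o_k}$. Apply parts (d) and (a) of Lemma~\ref{lem:obstruct} to each pair. Agent 1 receives $o_3$ when she reports $\rk{o_2,o_3}$, and $o_2$ when she reports $\rk{o_3,o_2}$. This contradicts SP.

If $n=4$ and $\phi$ selects the tree allocation throughout $D_H$ for some partition $H$, then TTR fails for both pairs of $H$, so $G=H$. In that case put $\chi=\psi^G$. In all other cases put $\chi=\phi^G$. By Lemma~\ref{lem:tree}, $\phi$ and $\chi$ agree at every profile that has two all-tops cycles of size two. Both rules violate TTR exactly for the pairs in $G$.

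Suppose that $\phi\neq\chi$. By Lemma~\ref{lem:elevator}, exactly one of them executes some elevated cycle at some profile $(P_1,P_2,Q)$. By Lemma~\ref{lem:long}, this cycle has size two, and we label it $(1,2)$. Then $\{1,2\}\in G$, and $Q$ is obstructive for one of the rules. No outsider $k$ points to herself, since by Lemma~\ref{lem:obstruct}(a) agent 1 could then obtain $o_k$, contrary to TR. Nor do two outsiders point to each other, since the rules agree at such profiles.

Thus either each outsider points to 1 or 2, or one outsider does and the other points to her. By parts (d) and (c) of Lemma~\ref{lem:obstruct}, $Q$ is obstructive for both rules. By part (a) with $x=o_1$, neither rule executes $(1,2)$ at $(P_1,P_2,Q)$. This contradiction shows that $\phi=\chi$.
\end{proof}

\section{Summary and related literature}\label{sec:lit}

With five or more agents, SP, TR, and ETR determine TTC, even among rules that randomize. With fewer agents they do not, and we have listed all deterministic exceptions. We have not classified the exceptions that randomize.

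The closest work is \citet{EYa}, from which we take the question, the axioms TR, TTR, and T2TR, and the proof ideas credited in Sections~\ref{sec:proof} and~\ref{sec:small}. \citet{EYc} study a broader model with vacancies and restricted exchanges, and their characterization of TTC by SP, IR, and FPR is its special case in the present market. Both characterizations concern deterministic rules, and both assume axioms that imply TTR at each profile. Passing from T2TR to ETR is the easy part of our argument. The removal of TTR, the exact threshold, and the classification below it are the main contributions.

An older line of work relies on efficiency. \citet{Ma} characterizes TTC by SP, IR, and Pareto efficiency, and \citet{Ekici} needs efficiency only with respect to swaps of assignments between two agents. \citet{Donthu} obtain versions of these results for lotteries. \citet{FW} replace efficiency with immunity to swaps of endowments made before the rule is run. Our characterization assumes neither efficiency nor such immunity.

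Finally, our proofs use the freedom to report any ranking. This matters: \citet{EYb} construct rules other than TTC that satisfy SP, IR, and PR on the single-peaked domain, and SP, IR, TTR, and T2TR on the single-dipped domain. They extend their single-peaked example from three agents to larger markets by reverting to TTC unless all added agents point to themselves. Theorem~\ref{thm:main} shows that no extension of any kind is available for the exceptions in Theorem~\ref{thm:small}.

\section*{Appendix: Independence of axioms}

Fix any $n\geq3$. Each of the following deterministic rules differs from TTC and satisfies TTR together with two of SP, TR, and ETR. The first two satisfy PR, and hence T2TR.

\begin{example}[Without SP]
Fix a profile at which each agent $i$ reports $\rk{o_{i+1},o_i}$, with indices modulo $n$. Select the endowment allocation at this profile and the TTC allocation elsewhere. Since $n\geq3$, no two agents here each prefer the other's endowment to their own. So the rule satisfies IR and PR. It violates SP by Lemma~\ref{lem:long}.
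\end{example}

\begin{example}[Without TR]
Move $o_1$ to the bottom of agent 1's reported ranking, and then run TTC.

SP for the other agents is inherited from TTC. For agent 1, fix the other reports and let $M$ be the set of objects she can obtain under TTC. She receives her best reported object in $M\setminus\{o_1\}$ if this set is nonempty, and $o_1$ otherwise. So the rule satisfies SP.

For $j\neq1$ and any object $x$, if agent 1 weakly (strictly) prefers $o_j$ to $x$ before the modification, then she does so after it. A pair violating PR at the reported profile would therefore violate it at the modified profile, which TTC excludes. So the rule satisfies PR. It violates TR when agent 1 reports $\rk{o_1,o_2}$ and agent 2 points to 1.
\end{example}

\begin{example}[Without ETR]
Select the tree allocation of Section~\ref{sec:small} when all $n$ agents form one all-tops cycle, and the TTC allocation otherwise. For $n=3$, this is the rule in Example~5 of \citet{EYa}. It executes every all-tops cycle of size less than $n$, so it satisfies TR and TTR.

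For SP, fix the reports of all agents but $i$. If no report of hers completes an all-tops cycle of size $n$, she faces TTC. Otherwise, exactly one first choice $x$ does so. Any other first choice puts her on a shorter all-tops cycle, and she receives it. By ($\dagger$), the reports that rank $x$ first either all yield $x$ or all yield their second choice. So she always receives her best reported object in $O$, or always her best in $O\setminus\{x\}$, and SP holds.

The rule differs from TTC when each agent $i$ reports $\rk{o_{i+1},o_i}$, since everyone then keeps her endowment. By Theorem~\ref{thm:main}, it violates ETR, and hence T2TR.
\end{example}

\end{document}
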